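\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\si}{\sigma_{\rm inc}}

\begin{document}

\title{Origin of the turn-over and black-disk limit of incoherent DVCS
on proton and nuclear targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy dependence of incoherent deeply virtual Compton scattering (DVCS) is
studied analytically in the color-dipole approach. A turn-over of this cross
section was recently found numerically in a hot-spot model. For vector mesons a
turn-over can result from the growth of the saturation scale alone. We show that
this mechanism fails for DVCS. With geometric scaling and an energy-independent
distribution of the target profile, the cross section for massless quarks
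increases strictly at all energies and virtualities. For arbitrary quark masses
it never falls below 71\% of an earlier value. This holds for any distribution
of fluctuations when the off-forward phase is neglected, and with the exact
phase for a large nucleus made of hot spots. In the black-disk limit the cross
section does not vanish. It tends to
$(\alpha_{\rm em}R/3\pi)^2\int\dd^2b\,\Var\ln Q_s^2(b)$, with
$R=N_c\sum_fe_f^2$, and its $t$-distribution becomes the power spectrum of
$\ln Q_s^2$. For evolving fluctuations we derive the threshold rate of smoothing
that a turn-over requires. In the energy-dependent hot-spot model, the proton
cross section is shown to vanish at high energy, while the nuclear one grows
without bound.
\end{abstract}

\maketitle

\section{Introduction}

In deeply virtual Compton scattering (DVCS) a virtual photon is converted into a
real one by color-singlet exchange with a hadron. In the Good-Walker picture
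\cite{GW}, events with an intact target measure the mean of the amplitude over
target configurations, and dissociative (incoherent) events measure its
variance. Both channels have been computed in dipole models
\cite{KMW,DVCSnuc,MRSS}. Most of what is understood about the energy dependence
of the variance, however, comes from vector mesons. As the target becomes black,
all configurations scatter alike and the incoherent cross section is suppressed
\cite{LM,MSS,MRSSZ}. A suppression also arises if the number or the size of the
hot spots grows with energy \cite{CCT,CCMR,KT}. A maximum followed by a decrease
is therefore regarded as a signal of gluon saturation, and the ALICE
Collaboration has reported evidence that the growth for $J/\psi$ slows down at
large $|t|$ \cite{ALICE}.

Recently, Cepila, Gon\c{c}alves and Ridzikova \cite{CGR} applied the
energy-dependent hot-spot model to DVCS. Their numerical results for the proton
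show a turn-over, which moves to higher energy as $Q^2$ increases. For nuclei
they found none in the range examined. They also found that the
coherent-to-incoherent ratio rises with energy and falls with $Q^2$. These
results refer to one parameter set, in which the saturation scale and the number
of hot spots grow together. They leave open which effect causes the turn-over,
what happens in other models, and whether nuclei turn over at higher energy.

In this paper we answer these questions for a broad class of models. The main
result is that blackening of the target does not remove the fluctuations of the
Compton amplitude. The real photon couples to arbitrarily small dipoles, so some
dipoles always lie at the edge of saturation, and their weight increases as this
edge moves to smaller sizes. We prove that the cross section then grows with
energy (Propositions 1 and 4), and we compute its black-disk limit
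(Proposition 6). We also obtain the condition for a turn-over when the
fluctuations evolve (Proposition 3), and the high-energy behavior of the model
of Ref.~\cite{CGR} (Propositions 2 and 5). The logarithmic growth of the photon
amplitude on a black target goes back to Gribov \cite{Gribov,FGMS}, and the
effect of a fluctuating $\ln Q_s^2$ on inclusive and diffractive deep inelastic
scattering was analyzed in Ref.~\cite{HIMST}. To our knowledge, the monotonicity
and the limit of the DVCS variance have not been derived before.

Section II sets up the formalism and establishes the property of the photon
overlap on which the results rest. Section III contains the results and their
proofs, first in general, then for the proton, and then for nuclei. Section IV
gives a summary and the limitations of the analysis.

\section{Formalism}

The incoherent cross section is
\begin{equation}
\frac{\dd\si}{\dd t}=\frac{1}{16\pi}
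\left(\langle|{\cal A}|^2\rangle-|\langle{\cal A}\rangle|^2\right),
\qquad t=-\bm\Delta^2 .
\end{equation}
We sum over flavors before taking the variance, and we omit the phenomenological
skewedness and real-part factors. As in Ref.~\cite{CGR}, the amplitude is
\cite{KMW,HXY}
\begin{equation}
{\cal A}=i\sum_f\int\frac{\dd z}{4\pi}\,\dd^2r\,\dd^2b\;
e^{-i(\bm b+\bm\delta)\cdot\bm\Delta}\,
\frac{2N_c\alpha_{\rm em}e_f^2}{\pi}\,\frac{w_f(z,r)}{r^2}\;2{\cal N}(r,\bm b),
\end{equation}
where $\bm\delta=(\frac12-z)\bm r$ and $2{\cal N}=\dd\sigma^{\rm dip}/\dd^2b$.
The photon overlap has been written in terms of the dimensionless weight
\begin{equation}
w_f(z,r)=a\,uK_1(u)\,vK_1(v)+v^2K_0(u)K_0(v),
\label{w}
\end{equation}
with $a=z^2+\bar z^2$, $\bar z=1-z$, $u=r(z\bar zQ^2+m_f^2)^{1/2}$ and $v=m_fr$.
We always take $Q^2>0$. For a massless quark $w_f=a\,uK_1(u)$. For any mass,
$w_f\to a$ as $r\to0$, and $\int\dd z\,w_f=O(r^{-2})$ at large $r$.

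It is convenient to absorb the flavor sum into the measure
\begin{equation}
\int\dd\mu=\sum_f\frac{N_c\alpha_{\rm em}e_f^2}{\pi}\int_0^1\dd z
\int\frac{\dd^2r}{\pi r^2},
\end{equation}
which is invariant under a rescaling of $\bm r$. Then
${\cal A}=i\int\dd^2b\,e^{-i\bm b\cdot\bm\Delta}M(\bm b)$, and Plancherel's
theorem gives the $t$-integrated cross section:
\begin{equation}
M(\bm b)=\int\dd\mu\;w\,{\cal N}(r,\bm b-\bm\delta),\qquad
\si=\frac14\int\dd^2b\,\Var M(\bm b).
\label{M}
\end{equation}
The shift $\bm\delta$ is the off-forward phase. Setting $\bm\delta=0$ will be
called the \emph{local approximation}. It neglects the variation of the target
over the size of a dipole. We state for each result whether it is used.

We consider dipole amplitudes with geometric scaling,
\begin{equation}
{\cal N}=g(\xi,T(\bm b)),\qquad \xi=r^2Q_s^2(x),\qquad Q_s^2(x)=Q_0^2e^Y,
\end{equation}
where $T$ is the random transverse profile and $g$ is non-decreasing in $T$. At
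fixed $Q^2$ the variable $Y$ increases with energy. For example,
$Y=\lambda\ln(x_0/x)$ in the GBW model \cite{GBW}. The usual replacement
$x\to x(1+4m_f^2/Q^2)$ then multiplies $\xi$ by a flavor-dependent constant,
which affects none of the arguments below. Three examples will be used:
\begin{align}
g&=\tfrac12\sigma_0(1-e^{-\xi/4})\,T, \label{gp}\\
g&=1-\left[1-\sigma_0(1-e^{-\xi/4})\,T/2A\right]_+^A, \label{gA}\\
g&=1-\exp[-\sigma(\xi)\,T/2]. \label{gE}
\end{align}
Here $[y]_+=\max(y,0)$. The first two are the proton and nuclear amplitudes of
Ref.~\cite{CGR}. The third includes the large-$A$ limit of Eq.~(\ref{gA}) and,
for $\sigma\propto\xi$, the IP-Sat form \cite{KTe} without DGLAP evolution. We
call the fluctuations \emph{frozen} if the probability distribution of $T$ does
not depend on $x$. The only energy dependence is then the growth of $Q_s$.

In terms of the covariance
\begin{equation}
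\Gamma(\xi,\xi';\bm s)=\int\dd^2b\,
\Cov\!\left[g(\xi,T(\bm b)),\,g(\xi',T(\bm b+\bm s))\right],
\end{equation}
Eq.~(\ref{M}) becomes
\begin{equation}
\si=\frac14\int\dd\mu\,\dd\mu'\;w\,w'\,\Gamma(\xi,\xi';\bm\delta-\bm\delta').
\label{quad}
\end{equation}
For a statistically homogeneous target, the integrals over $\bm b$ in $\Gamma$
and $\si$ are dropped and cross sections are given per unit area. We assume
$\int\dd\mu\,w\,\Gamma(\xi,\xi;0)^{1/2}<\infty$, which justifies the
interchanges of integrals. This holds if $\Gamma(\xi,\xi;0)\le{\rm const}\cdot\xi$,
as it does for the hot-spot models below.

We shall use Pr\'ekopa's theorem \cite{Prekopa}: integrating a log-concave
function over some of its variables gives a log-concave function of the others.
The essential property of the photon overlap is the following.

\begin{lemma}
Let $0<z<1$ and $r<r'$. If $m_f=0$, then $w_f(z,r')<w_f(z,r)$. If $m_f>0$, then
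$w_f(z,r')\le1.18\,w_f(z,r)$, and the factor $1.18$ can be replaced by $1$ when
$m_fr'\ge0.7$.
\end{lemma}

\begin{proof}
The massless case follows from $(uK_1)'=-uK_0$. For $m_f>0$, note that
\[
2K_0(2\sqrt\eta)=\int_0^\infty\frac{\dd s}{s}e^{-s-\eta/s},\qquad
2\sqrt\eta\,K_1(2\sqrt\eta)=\int_0^\infty\dd s\,e^{-s-\eta/s}.
\]
By Pr\'ekopa's theorem, $K_0(v)$ and $vK_1(v)$ are log-concave in $\ln v$. In
particular $h(v)=vK_1/K_0=-\dd\ln K_0/\dd\ln v$ increases. Since $u/v\ge1$ is
independent of $r$, the ratios
\[
D_1=\frac{uK_1(u)}{vK_1(v)},\qquad D_0=\frac{K_0(u)}{K_0(v)}
\]
are non-increasing in $r$, and $D_0/D_1=h(v)/h(u)\le1$. We have
\begin{equation}
w_f=aD_1\,v^2K_1^2(v)+D_0\,v^2K_0^2(v).
\label{wD}
\end{equation}
Put $c=D_0(r)/[aD_1(r)]$. Since $a\ge1/2$, $c\le2$. With $v'=m_fr'$,
\[
\frac{w_f(z,r')}{w_f(z,r)}\le\frac{f_c(v')}{f_c(v)},\qquad
f_c(v)=v^2\left[K_1^2(v)+cK_0^2(v)\right].
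\]
Now $f_c(0)=1$ and $f_c'=2vK_0^2\,[c-(1+c)h]$, so $f_c$ first rises and then
falls. If $f_c(v)<1$, then $v$ is on the falling branch and the ratio is below
one. Otherwise the ratio is at most $f_c(v')\le f_2(v')$. The maximum of $f_2$
is at $h=2/3$, that is, at $v\simeq0.299$. The tabulated values
$K_0(0.3)=1.37246$ and $K_1(0.3)=3.05599$ \cite{AS} give $\max f_2=1.1796$.
Finally, $K_0(0.7)=0.66052$ and $K_1(0.7)=1.05028$ give $f_2(0.7)=0.968$, so
$f_2(v')<1$ for $v'\ge0.7$.
\end{proof}

\section{Results}

We begin with the energy dependence for frozen fluctuations. Let $\sigma_<$ be
the cross section (\ref{quad}) computed with only the massive flavors and only
the dipoles with $r<0.7/m_f$. For charm these dipoles are smaller than about
$0.1$~fm.

\begin{prop}
Let the fluctuations be frozen, and assume one of the following.
\begin{itemize}
\item[(a)] The local approximation is used. The distribution of $T$ is arbitrary.
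\item[(b)] The exact phase is kept, and correlations are positive and decay with
distance:
\begin{equation}
0\le\Gamma(\xi,\xi';\bm s)\le\Gamma(\xi,\xi';c\bm s)\qquad
\text{for }0\le c\le1 .
\label{C}
\end{equation}
\end{itemize}
Then, for every $Q^2$ and all $Y_1<Y_2$,
\begin{equation}
\sqrt{\si(Y_1)}\le\sqrt{\si(Y_2)}+0.18\sqrt{\sigma_<(Y_2)}
\le1.18\sqrt{\si(Y_2)} .
\label{main}
\end{equation}
In particular $\si(Y_2)\ge0.71\,\si(Y_1)$. For massless quarks, $\si$ increases
strictly with energy unless it vanishes identically.
\end{prop}

\begin{proof}
In case (a) only $\bm s=0$ occurs. Let $\tilde T$ be an independent copy of $T$.
Then
\[
\Gamma(\xi,\xi';0)=\frac12\int\dd^2b\,
\left\langle[g(\xi,T)-g(\xi,\tilde T)]\,[g(\xi',T)-g(\xi',\tilde T)]\right\rangle
\ge0,
\]
because the two brackets have the same sign. Thus $\Gamma\ge0$ in both cases.

In Eq.~(\ref{quad}) at $Y_1$, substitute $\bm r\to\ell\bm r$ and
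$\bm r'\to\ell\bm r'$, with $\ell=e^{(Y_2-Y_1)/2}>1$. The measure is unchanged,
and $\xi$ and $\xi'$ take their values at $Y_2$:
\[
\si(Y_1)=\frac14\int\dd\mu\,\dd\mu'\,w(z,\ell r)\,w(z',\ell r')\,
\Gamma\big(\xi,\xi';\ell(\bm\delta-\bm\delta')\big)\Big|_{Y_2}.
\]
Removing $\ell$ from the last argument of $\Gamma$ changes nothing in case (a)
and cannot decrease the integral in case (b). By the Lemma,
$w(z,\ell r)\le w(z,r)+0.18\,w_<(z,r)$, where $w_<$ is the part of $w$ that
defines $\sigma_<$.

The right-hand side of Eq.~(\ref{quad}) is a variance, and hence a positive
semidefinite quadratic form in the weight. The triangle inequality for its
square root gives the first inequality in (\ref{main}). The second follows from
$0\le w_<\le w$ and $\Gamma\ge0$. For massless quarks $w(z,\ell r)<w(z,r)$,
which makes the inequality strict.
\end{proof}

Case (a) covers finite protons and nuclei with any number, shape, strength and
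correlations of the hot spots. The monotonicity of the weight is also necessary.
Take $g=\theta(\xi T-1)$, with $T$ equal to one of two constants on a disk. In
case (a), $\sqrt{\si}$ is then proportional to the integral of the total weight
over a window in $\ln r^2$, which slides to small $r$ as $Y$ grows. Growth for
all such targets requires the total weight to be non-increasing. The weight of a
massive quark does rise at very small $r$, through the term $v^2\ln^2v$ in
Eq.~(\ref{w}). The mass correction in (\ref{main}) therefore cannot be dropped
altogether.

Two extensions of case (a) follow from
$\Var M=\frac12\langle(M[T]-M[\tilde T])^2\rangle$. In both it is enough to show
that $M[T_2]-M[T_1]$ is non-negative and non-decreasing in $Y$ for $T_2>T_1$.

First, the mass correction is absent while the short dipoles are unsaturated.
Split $w$ into its running minimum $\min_{r''\le r}w(z,r'')$ and a non-negative
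remainder. The first part is non-increasing and is handled by the rescaling
above. By the Lemma, the remainder is supported at $m_fr<0.7$. Its contribution
grows if $g(\xi,T_2)-g(\xi,T_1)$ increases with $\xi$ there. For
Eq.~(\ref{gE}) with increasing $\sigma$, this holds if $\sigma T/2\le1$ for
these dipoles in every configuration. For massless light quarks, $m_c=1.4$~GeV
and ${\cal N}=1-e^{-r^2Q_s^2(\bm b)/4}$, the condition is
$Q_s^2(\bm b)\le16$~GeV$^2$.

Second, scaling in energy can be replaced by scaling in thickness. Let
${\cal N}=F(r^2T,Y)$, with $F\ge0$ non-decreasing in $Y$. For massless quarks,
\[
M[T_2]-M[T_1]=\int\dd\mu\,
\left[w(z,r/\sqrt{T_2})-w(z,r/\sqrt{T_1})\right]F(r^2,Y),
\]
and the bracket is positive. This covers fixed-coupling Balitsky-Kovchegov
evolution performed separately at each $\bm b$, whenever the initial condition
depends on $r^2T$ and the solution grows with energy.

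We now turn to the proton of Ref.~\cite{CGR}. Its profile is the average of
$N_{\rm hs}$ normalized Gaussians of width $B_{\rm hs}$, whose centers are
independent Gaussian variables of width $B_p$. The number $N_{\rm hs}$ follows a
zero-truncated Poisson law, with a mean that grows as $x^{-0.58}$ at small $x$.

\begin{prop}
For this proton, with Eq.~(\ref{gp}) and the exact phase,
\begin{equation}
\frac{\dd\si}{\dd t}=\frac{{\cal F}^2(\bm\Delta,Y)}{16\pi}
\left\langle\frac1{N_{\rm hs}}\right\rangle
e^{-B_{\rm hs}|t|}\left(1-e^{-B_p|t|}\right),
\label{proton}
\end{equation}
where ${\cal F}=\frac12\sigma_0\int\dd\mu\,w\,(1-e^{-\xi/4})
e^{-i\bm\delta\cdot\bm\Delta}$. The contribution of a flavor to ${\cal F}$ is
positive and strictly increasing in $Y$, for all $t$ if $m_f=0$ and for
$|t|\le5m_f^2$ otherwise. For any masses and any $Q^2$,
$\si=O(x^{0.58}\ln^2x)$ as $x\to0$.
\end{prop}

\begin{proof}
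The amplitude is $i{\cal F}$ times
$e^{-B_{\rm hs}|t|/2}N_{\rm hs}^{-1}\sum_je^{-i\bm b_j\cdot\bm\Delta}$. At fixed
$N_{\rm hs}$, the average of the phases has mean $e^{-B_p|t|/2}$ and variance
$(1-e^{-B_p|t|})/N_{\rm hs}$. The mean does not depend on $N_{\rm hs}$, and
Eq.~(\ref{proton}) follows. Variances of this type are familiar from vector
meson production \cite{DLS}.

Since ${\cal F}\to0$ as $Y\to-\infty$, it remains to study $\partial_Y{\cal F}$.
Put $\varepsilon^2=z\bar zQ^2$ and $\bm k=(\frac12-z)\bm\Delta$. The Fourier
transform of $\varepsilon rK_1(\varepsilon r)$ is
$4\pi\varepsilon^2/(q^2+\varepsilon^2)^2$. With $R=N_c\sum_fe_f^2$, massless
quarks therefore give
\begin{equation}
\partial_Y{\cal F}=\frac{\sigma_0\alpha_{\rm em}R}{2\pi}\int\dd z\,a
\int\frac{\dd^2q}{\pi}\,
\frac{\varepsilon^2\,e^{-q^2/Q_s^2}}{[(\bm q-\bm k)^2+\varepsilon^2]^2}>0 .
\label{mom}
\end{equation}

A massive quark gives a positive multiple of
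$\int\dd z\int r\,\dd r\,w_f\,e^{-\xi/4}J_0(kr)$. By Eq.~(\ref{wD}), the radial
measure is a sum of the measures $v^3K_1^2\,\dd v$ and $v^3K_0^2\,\dd v$, each
multiplied by a decreasing function. Without these functions the means of $v^2$
are $12/5$ and $16/5$, and a decreasing factor can only lower them. Since
$J_0(kr)>1-k^2r^2/4$ for $kr>0$ and $k^2\le|t|/4$, the integral is positive for
$|t|\le5m_f^2$.

Finally, $|{\cal F}|\le\frac12\sigma_0\int\dd\mu\,w\min(1,\xi/4)=O(Y)$ uniformly
in $t$, and $\langle1/N_{\rm hs}\rangle=O(x^{0.58})$.
\end{proof}

The proton cross section of Ref.~\cite{CGR} thus eventually falls to zero at
every $Q^2$. Wherever the monotonicity of ${\cal F}$ applies, the fall is
entirely due to the factor $\langle1/N_{\rm hs}\rangle$. With frozen
fluctuations the cross section would rise at each of these values of $t$.

Next we determine how fast the fluctuations must shrink to produce a maximum. In
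this part we use the local approximation and massless quarks. Define
\begin{equation}
\Phi(U)=\int\dd z\,a\int\dd\ln r^2\;uK_1(u)\left(1-e^{-r^2Q_s^2/4}\right),
\qquad U=\ln\frac{Q_s^2}{Q^2},
\end{equation}
and put $\kappa_0=\Phi'/\Phi$ and $\kappa_1=\Phi''/\Phi'$.

\begin{prop}
The functions $\kappa_0$ and $\kappa_1$ decrease from $1$ to $0$ as $U$
increases. Moreover:
\begin{itemize}
\item[(i)] For Eq.~(\ref{gp}), with any energy dependence of
${\cal V}=\int\dd^2b\,\Var T$,
\begin{equation}
\frac{\dd\ln\si}{\dd Y}=2\kappa_0(U)+\frac{\dd\ln{\cal V}}{\dd Y}.
\label{rate}
\end{equation}
If the cross section rises at some $x$ for one value of $Q^2$, it rises at that
$x$ for all larger $Q^2$.
\item[(ii)] Let ${\cal N}=1-e^{-r^2Q_s^2(\bm b)/4}$, and let the quantiles of
$U=\ln[Q_s^2(\bm b)/Q^2]$ evolve as $\dd U/\dd Y=\omega(U,Y)$, with $\omega$
smooth. Then $\dd\ln\Var M(\bm b)/\dd Y$ lies between the infimum and the
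supremum of $2(\omega\kappa_1+\partial_U\omega)$ over the interval spanned by $U$.
\item[(iii)] For the amplitude in (ii) with frozen fluctuations, the local
coherent-to-incoherent ratio $\langle M\rangle^2/\Var M$ increases with energy
and decreases with $Q^2$.
\end{itemize}
\end{prop}

\begin{proof}
Set $\bm k=0$ in the integral in Eq.~(\ref{mom}) and integrate by parts in
$q^2$. This gives $\Phi'$, and an integration in $U$ gives $\Phi$:
\[
\Phi'=\int_0^\infty\!\dd s\,e^{-s}H(se^U),\qquad
\Phi=\int_0^\infty\!\frac{\dd s}{s}e^{-s}H(se^U),\qquad
H(\eta)=\int_0^1\!\frac{a\,\eta\,\dd z}{\eta+z\bar z}.
\]
With $4\eta=1/\sinh^2\theta$, the last integral is
$H=2\eta\,(2\theta\coth2\theta-1)$. Writing $y=4\theta$, we obtain
\[
\frac{\dd\ln H}{\dd\ln\eta}=1-\frac{\tanh\theta}{2\theta}\,
\frac{y\sinh y-y^2}{y\sinh y-2\cosh y+2}.
\]
The coefficients of $y^{2j}$, $j\ge2$, in the numerator and the denominator of
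the last fraction are positive and have the ratio $j/(j-1)$. The fraction is
thus an average of this decreasing sequence, with weights that move to larger
$j$ as $y$ grows, so it decreases with $\theta$. So does $\tanh\theta/\theta$.
Since $\theta$ decreases with $\eta$, $H$ is log-concave in $\ln\eta$.

By Pr\'ekopa's theorem, $\Phi$ and $\Phi'$ are log-concave, so $\kappa_0$ and
$\kappa_1$ decrease. Their limits follow from $H\simeq2\eta\ln(1/\eta)$ at small
$\eta$ and $H\to2/3$ at large $\eta$.

For (i), $\si=(\sigma_0\alpha_{\rm em}R/4\pi)^2\,{\cal V}\,\Phi^2(U)$. Raising
$Q^2$ at fixed $x$ lowers $U$ and raises $\kappa_0$.

For (ii), $M=(\alpha_{\rm em}R/\pi)\,\Phi(U)$. Two quantiles $U_1<U_2$ satisfy
\[
\frac{\dd}{\dd Y}\int_{U_1}^{U_2}\Phi'\,\dd U
=\int_{U_1}^{U_2}(\omega\kappa_1+\partial_U\omega)\,\Phi'\,\dd U .
\]
The variance of $\Phi$ is half the mean of $[\Phi(U_2)-\Phi(U_1)]^2$ over
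independent pairs of quantiles, which gives the bounds.

For (iii), an increase of $Y-\ln Q^2$ shifts all values of $U$ equally. The
derivative of $\ln(\langle\Phi^2\rangle/\langle\Phi\rangle^2)$ under this shift is
\[
2\,\frac{\langle\Phi^2\kappa_0\rangle}{\langle\Phi^2\rangle}
-2\,\frac{\langle\Phi\kappa_0\rangle}{\langle\Phi\rangle}.
\]
This is a positive multiple of the covariance of $\Phi$ and $\kappa_0$ in the
ensemble weighted by $\Phi$. It is not positive, since $\Phi$ increases and
$\kappa_0$ decreases.
\end{proof}

Part (i) shows that the first maximum can only move to smaller $x$ as $Q^2$
increases. The ordering observed in Ref.~\cite{CGR} thus holds for any law of
evolution of the hot spots. Part (ii) shows that the distribution of
$\ln Q_s^2$ must contract, somewhere in its range, at a rate
$-\partial_U\omega\ge\omega\kappa_1$ for a maximum to occur. The two bounds
coincide in the limit of a narrow distribution, so this threshold is sharp.

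We now consider nuclear targets and show that hot spots satisfy condition
(\ref{C}). By a \emph{large hot-spot nucleus} we mean the following ensemble.
The nucleon centers $\bm X$ form a Poisson process of density $n$ in the
transverse plane. Each nucleon independently has $N\ge1$ hot spots, with an
arbitrary probability $P_N$, and contributes
\[
\frac1N\sum_{j=1}^N\Omega_j\,\tau(\bm b-\bm X-\bm y_j)
\]
to $T(\bm b)$. The displacements $\bm y_j$ are independent, with density $p$.
Both $p$ and $\tau$ are normalized, radial and non-increasing. The strengths
$\Omega_j>0$ are independent and identically distributed, with finite mean.
They allow for saturation-scale fluctuations of the kind introduced in
Ref.~\cite{MS}. In Ref.~\cite{CGR}, $\Omega_j=1$.

\begin{prop}
A large hot-spot nucleus with the amplitude (\ref{gE}) satisfies (\ref{C}), for
any $\sigma(\xi)\ge0$. Proposition 1 therefore holds for it with the exact phase.
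\end{prop}

\begin{proof}
Put $\beta=\sigma(\xi)/2$, $\beta'=\sigma(\xi')/2$ and
$\varphi_N(y)=\langle e^{-\Omega y/N}\rangle$. The function $\varphi_N$ is
decreasing and convex. The Poisson average gives
$\langle e^{-\beta T(0)-\beta'T(\bm s)}\rangle=e^{-nJ(\bm s)}$, where
\begin{align*}
J(\bm s)&=\sum_NP_N\int\dd^2X\left\{1-[(p*Z_{\bm s})(\bm X)]^N\right\},\\
Z_{\bm s}(\bm y)&=\varphi_N\big(\beta\tau(\bm y)+\beta'\tau(\bm y-\bm s)\big).
\end{align*}
Let $J_1$ and $J_2$ be the values of $J$ for $\beta'=0$ and for $\beta=0$. Then
\[
\Gamma=e^{-nJ(\bm s)}-e^{-n(J_1+J_2)}.
\]
The inequality $1-e^{-y-y'}\le(1-e^{-y})+(1-e^{-y'})$, applied to the
contribution of one nucleon, gives $J\le J_1+J_2$. Hence $\Gamma\ge0$.

It remains to show that $J(c\bm s)\le J(\bm s)$ for $0\le c<1$. We use the
method of two-point rearrangement \cite{BT}. Let $\bm y\mapsto\bm y^*$ be the
reflection that exchanges $c\bm s$ and $\bm s$, and let $\Pi$ be the half-plane
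on the side of $c\bm s$. It contains the origin. Write $Z\succ Z'$ if, for all
$\bm y\in\Pi$,
\begin{equation}
Z(\bm y^*)\ge\max\{Z'(\bm y),Z'(\bm y^*)\},\qquad
Z(\bm y)+Z(\bm y^*)\ge Z'(\bm y)+Z'(\bm y^*).
\label{order}
\end{equation}

First, $Z_{c\bm s}\succ Z_{\bm s}$. For $\bm y\in\Pi$ we have
\[
\alpha_1\equiv\beta\tau(\bm y)\ge\alpha_1^*\equiv\beta\tau(\bm y^*),\qquad
\alpha_2\equiv\beta'\tau(\bm y-c\bm s)\ge\alpha_2^*\equiv\beta'\tau(\bm y^*-c\bm s).
\]
At $\bm y$ and $\bm y^*$, the function $Z_{c\bm s}$ equals
$\varphi_N(\alpha_1+\alpha_2)$ and $\varphi_N(\alpha_1^*+\alpha_2^*)$, while
$Z_{\bm s}$ equals $\varphi_N(\alpha_1+\alpha_2^*)$ and
$\varphi_N(\alpha_1^*+\alpha_2)$. The first condition in (\ref{order}) holds
because $\varphi_N$ decreases, and the second because it is convex.

Second, convolution with $p$ preserves the relation. For $\bm X,\bm y\in\Pi$ put
$p_+=p(\bm X-\bm y)$ and $p_-=p(\bm X-\bm y^*)$, so that $p_+\ge p_-$. Then
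\begin{align*}
(p*Z)(\bm X^*)&=\int_\Pi\dd^2y\,
\big\{p_-[Z(\bm y)+Z(\bm y^*)]+(p_+-p_-)Z(\bm y^*)\big\},\\
(p*Z)(\bm X)&=\int_\Pi\dd^2y\,
\big\{p_-[Z(\bm y)+Z(\bm y^*)]+(p_+-p_-)Z(\bm y)\big\}.
\end{align*}
Both conditions for $p*Z\succ p*Z'$ follow term by term from (\ref{order}).

Third, if one pair of non-negative numbers has at least the maximum and at least
the sum of another pair, it also has at least the same sum of $N$th powers,
because $y^N$ is increasing and convex. Apply this to the values of
$p*Z_{c\bm s}$ and $p*Z_{\bm s}$ at $\bm X$ and $\bm X^*$. Integration over
$\bm X\in\Pi$ and summation over $N$ give $J(c\bm s)\le J(\bm s)$.
\end{proof}

In the usual large-nucleus approximation, the cross section per unit area is
integrated over the nucleus with $n$ equal to the local mean thickness. The
inequality (\ref{main}) survives this integration. For the nuclear model of
Ref.~\cite{CGR} we can also obtain an exact asymptotic statement, with finite
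$A$ and a growing number of hot spots.

\begin{prop}
Consider Eq.~(\ref{gA}) with the exact phase and any quark masses. Let $A$
nucleons, each with the profile used in Proposition 2, be centered at
Woods-Saxon distributed positions $\bm X_i$. Then
\begin{equation}
\liminf_{Y\to\infty}\frac{\si}{Y^2}\ge
\left(\frac{\alpha_{\rm em}R}{3\pi}\right)^2\int\dd^2b\,
\Var\left[1-\frac{\sigma_0T_\infty(\bm b)}{2A}\right]_+^A>0,
\end{equation}
where $T_\infty$ is the sum of normalized Gaussians of width $B_{\rm hs}+B_p$
centered at the $\bm X_i$.
\end{prop}

\begin{proof}
Both $T$ and its gradient are bounded uniformly over configurations and hot-spot
numbers. Fix a large $L$. Dipoles with $\xi<L$ or $r>1/(LQ_0)$ give a
contribution to $M(\bm b)$ that stays bounded as $Y\to\infty$. The remaining
interval of $\ln r^2$ has length $Y-3\ln L$. On it, $w$ differs from $a$, and
$g(\xi,T(\bm b-\bm\delta))$ from $g(\infty,T(\bm b))$, by amounts that vanish
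uniformly as $L\to\infty$. Since $\int\dd z\,a=2/3$,
\[
\frac{M(\bm b)}{Y}-\frac{2\alpha_{\rm em}R}{3\pi}\,g(\infty,T(\bm b))\to0
\]
uniformly over configurations. At fixed $\bm X_i$, the profile $T(\bm b)$ has
mean $T_\infty(\bm b)$ and variance $O(\langle1/N_{\rm hs}\rangle)\to0$. Hence
$\Var M(\bm b)/Y^2$ converges at each $\bm b$, and Fatou's lemma gives the
bound. It is positive because the nucleon positions are random.
\end{proof}

The nuclear cross section of Ref.~\cite{CGR} therefore grows at least as
$\ln^2(1/x)$ and has no global maximum. In that model the nucleus does not
become black, because the dipole-nucleon cross section is bounded by $\sigma_0$.

Finally, we consider targets that do become black. Let ${\cal N}=G(\xi T)$,
where $G$ is continuous, increases from $0$ to $1$, and is $O(y^\gamma)$ at
small argument $y$ for some $\gamma>0$. The local saturation scale is then
$Q_s^2(\bm b)\propto e^YT(\bm b)$. Define
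\begin{equation}
\sigma_\infty=\left(\frac{\alpha_{\rm em}R}{3\pi}\right)^2
\int\dd^2b\,\Var\ln Q_s^2(\bm b).
\label{sinf}
\end{equation}
Let $S(\bm\Delta)=\int\dd^2s\,e^{-i\bm s\cdot\bm\Delta}\int\dd^2b\,
\Cov[\ln Q_s^2(\bm b),\ln Q_s^2(\bm b+\bm s)]$ be the corresponding power
spectrum, averaged over the direction of $\bm\Delta$. For frozen fluctuations
neither quantity depends on $Y$.

\begin{prop}
Let the fluctuations be frozen, with $T$ continuous and positive in almost every
configuration. Let $Q^2$ and the quark masses be arbitrary.
\begin{itemize}
\item[(i)] For any such ensemble, with or without the phase,
$\liminf_{Y\to\infty}\si\ge\sigma_\infty$.
\item[(ii)] Under either hypothesis of Proposition 1, $\si\to\sigma_\infty$. If
$\sigma_\infty$ is finite, then also
\begin{equation}
\int\dd t\,\left|\frac{\dd\si}{\dd t}
-\frac{\alpha_{\rm em}^2R^2}{36\pi^3}\,S(\bm\Delta)\right|\to0 .
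\label{spec}
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Take two independent configurations $T$ and $\tilde T$, with amplitudes $M$ and
$\tilde M$, and fix $\bm b$ and a size $r_0$. For $r>r_0$ the weight is
integrable and both dipole amplitudes tend to one. These dipoles drop out of
$M-\tilde M$ by dominated convergence.

For $r<r_0$, both profiles at $\bm b-\bm\delta$ lie between positive constants
$T_-$ and $T_+$. Rescale $\bm r\to e^{-Y/2}\bm r$, so that $\xi$ no longer
depends on $Y$. Then $w\to a$ and $\bm\delta\to0$. By the Lemma the integrand is
bounded by $1.18\,a\,[G(\xi T_+)-G(\xi T_-)]$. Frullani's formula,
\[
\int_0^\infty\frac{\dd\xi}{\xi}\,[G(\xi T_2)-G(\xi T_1)]=\ln\frac{T_2}{T_1},
\]
shows that this bound is integrable, and it also evaluates the limit:
\begin{equation}
M(\bm b)-\tilde M(\bm b)\to
\frac{2\alpha_{\rm em}R}{3\pi}\,\ln\frac{T(\bm b)}{\tilde T(\bm b)} .
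\label{log}
\end{equation}
Since $\si=\frac18\int\dd^2b\,\langle(M-\tilde M)^2\rangle$, Fatou's lemma
gives (i).

For (ii) we may assume $\sigma_\infty<\infty$. Make the same rescaling in
Eq.~(\ref{quad}) and use $0\le\Gamma(\xi,\xi';\bm s)\le\Gamma(\xi,\xi';0)$. The
two-configuration form of $\Gamma(\xi,\xi';0)$ and Frullani's formula give
\[
\frac14\int\dd\mu\,\dd\mu'\,a\,a'\,\Gamma(\xi,\xi';0)=\sigma_\infty .
\]
As $w\le1.18\,a$ and $w\to a$, dominated convergence gives
$\limsup\si\le\sigma_\infty$. With (i), this proves $\si\to\sigma_\infty$.

Almost-everywhere convergence together with convergence of the norms implies
that (\ref{log}) holds in mean square. Plancherel's theorem and the
Cauchy-Schwarz inequality then give (\ref{spec}). For a homogeneous target the
same argument applies to the spectral measures.
\end{proof}

The limit (\ref{sinf}) is independent of $Q^2$, of the quark masses and of the
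shape of $G$. For massless quarks it is approached from below, so the cross
section at any energy gives a lower bound on the variance of $\ln Q_s^2$.

For a large nucleus with Gaussian hot spots, $\sigma_\infty$ per unit area is
finite. To see this, choose $N_0$ and $\Omega_0$ so that a positive fraction of
the nucleons have $N\le N_0$ and $\Omega_1\ge\Omega_0$. The first hot spots of
these nucleons form a Poisson process, so the squared distance $d^2$ to the
nearest one is exponentially distributed. We have
$-\ln T\le{\rm const}+d^2/2B_{\rm hs}$, and $\langle T\rangle<\infty$ controls
the other tail.

For a finite target with Gaussian hot spots, $\sigma_\infty$ is infinite if the
convex hull of the hot-spot centers is random. Indeed, for two different hulls,
$|\ln(T/\tilde T)|$ grows linearly with $|\bm b|$ in an open set of directions.
By part (i), the cross section with the exact phase is then unbounded.

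Vector mesons behave differently on the same homogeneous black target. Their
weight $w_V\propto r^2\Psi_V^*\Psi_{\gamma^*}$ vanishes at small $r$, and
$\int\dd\mu\,|w_V|<\infty$. Hence
\[
\sqrt{\Var M_V}\le\int\dd\mu\,|w_V|\,\sqrt{\Var G(\xi T)}\to0
\qquad\text{as }Y\to\pm\infty ,
\]
by dominated convergence. Frozen fluctuations thus produce a turn-over for
vector mesons, in agreement with Refs.~\cite{LM,MSS}, while the DVCS cross
section tends to the non-zero value (\ref{sinf}).

\section{Summary}

We have shown that the growth of the saturation scale does not by itself produce
a turn-over of incoherent DVCS. For frozen fluctuations and massless quarks, the
cross section increases at all energies. Quark masses allow a decrease of less
than 29\%, which comes only from dipoles with $r<0.7/m_f$. In the black-disk
limit the process measures the variance and the power spectrum of $\ln Q_s^2$,
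with a coefficient fixed by the quark charges. A larger decrease requires the
fluctuations themselves to evolve, and we have obtained the threshold rate. In
the model of Ref.~\cite{CGR} the proton cross section vanishes asymptotically
through the factor $\langle1/N_{\rm hs}\rangle$, whereas the nuclear cross
section is unbounded. Since Proposition 1 is not an asymptotic statement, a
comparison of incoherent DVCS with incoherent vector meson production at the EIC
could help to separate the blackening of a target from the smoothing of its
profile.

These results concern the leading-order, helicity-conserving dipole amplitude
with density fluctuations. Color-charge fluctuations, which matter at large
$|t|$ \cite{DLS,LT}, are not included. For a finite nucleus we have proved the
inequality (\ref{main}) only in the local approximation or in the large-nucleus
approximation. With both finite size and the exact phase we have proved
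unbounded growth, which does not exclude a temporary decrease.

\end{document}
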